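\documentclass[letterpaper,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\extW}{\widetilde{W}}
\newcommand{\twc}{\underline{c}}
\newcommand{\fgr}{\mathcal{Q}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newcommand{\move}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}

\title{On the fixed points of the affine Sch\"utzenberger involution}
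\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kim's theorem that, in affine type $A$, a Green polynomial at $-1$ counts the left cells of a two-sided cell which are stable under the reflection of the Dynkin diagram. Both numbers are the trace of one involution defined over $\Q(v)$, computed at $v=0$ and at $v=1$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Our starting point is a theorem of Kim \cite{kim}. Let $\extW$ be the extended affine Weyl group of $GL_n$, and let $\omega$ be its automorphism which reverses the finite Dynkin diagram. Kim showed that the two-sided cell attached to $\lambda\vdash n$ contains exactly $\fgr^\lambda_{\rho_2(n)}(-1)$ left cells fixed by $\omega$. Here $\fgr^\lambda_\rho$ is a Green polynomial and $\rho_2(n)$ is the cycle type of the longest permutation.

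Kim's proof describes $\omega$ by combinatorial $R$-matrices, reduces to strict partitions, and then applies Bezrukavnikov's equivalence, the work of Bezrukavnikov--Mirkovi\'c on canonical bases, and Xi's description of the asymptotic Hecke algebra. A second proof is due to Chmutov, Frieden, Kim, Lewis and Yudovina \cite[Theorem 4.2]{cfkly}. It passes through $R$-matrices and the RSK correspondence, and evaluates Kostka--Foulkes polynomials at $-1$ by the theory of rigged configurations. Recently Zhang \cite[Section 5]{zha} treated the other class of reflections of the affine diagram, counting fixed points as the trace of a lift which permutes a crystal basis. For the finite Sch\"utzenberger involution, counting by a trace goes back to Stembridge \cite{ste}.

We also compute a trace, but our lift is defined by a single formula. The affine Hecke algebra acts on the span of the tabloids of shape $\lambda$, this module has an explicit spherical vector $\xi$, and we put
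\[
\Omega(h\xi)=\omega(h)\xi .
\]
Gelfand's trick shows that $\Omega$ is well defined. At $v=0$ the Hecke algebra produces the Knuth moves, and $\Omega$ becomes the permutation $\omega$ of the left cells. At $v=1$ the lattice generated by $\xi$ becomes a quotient of $\Q[x_1,\ldots,x_n]$, on which $\Omega$ is given by $x_i\mapsto -x_{n+1-i}$ up to higher terms. This produces the Green polynomial.

No geometry, $R$-matrices, crystals or rigged configurations enter the argument, and all partitions are treated at once. Besides textbook facts we quote two results, neither of which involves $\omega$. One is the parametrization of left cells by tabloids (Theorem \ref{thm:shi}), which is also the starting point of \cite{cfkly}. The other is the classical description of Green polynomials as graded characters (Theorem \ref{thm:green}). We use no result of \cite{kim}, \cite{cfkly} or \cite{zha}.

Section \ref{sec:notation} fixes notation and states the two quoted results; Section \ref{sec:inv} records how $\omega$ acts on Knuth moves; Section \ref{sec:main} states the main theorem; Section \ref{sec:proof} proves it, apart from the calculation at $v=0$; and Section \ref{sec:comb} supplies that calculation.

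\section{Notations and definitions}\label{sec:notation}

We fix a partition $\lambda=(\lambda_1,\ldots,\lambda_r)$ of $n$. Outside Section \ref{sec:main} we assume that $n\geq 3$.

\subsection{Weyl groups}
We realize $\extW$ as the group of bijections $w\colon\Z\to\Z$ with $w(k+n)=w(k)+n$. It is generated by the shift $\tau\colon k\mapsto k+1$ and the simple reflections $s_i$ ($i\in\Z/n$), where $s_i$ exchanges $k$ and $k+1$ for all $k\equiv i$. Let $l$ be the length function, with $l(\tau)=0$, and let $\Des(w)=\{i\in\Z/n\mid w(i)>w(i+1)\}$ be the right descent set.

Let $W=\br{s_1,\ldots,s_{n-1}}$ be the symmetric group and $w_0$ its longest element. For $1\le i\le n$, let $t_i\in\extW$ add $n$ to the integers congruent to $i$ and fix the others. The $t_i$ generate the group $\Z^n$ of translations, and $\extW=\Z^n\rtimes W$.

\subsection{Tabloids and Knuth moves}\label{sec:words}
We encode a tabloid of shape $\lambda$ by the word $u=u_1\cdots u_n$, where $u_i$ is the number of the row containing $i$, \emph{counted from the bottom}. Thus tabloids form the set $\U$ of words in which each letter $a\in\{1,\ldots,r\}$ occurs $\lambda_{r+1-a}$ times. Positions are read modulo $n$. The group $\extW$ acts on $\U$ by $(wu)_{w(i)}=u_i$, so $\tau$ rotates a word and translations act trivially.

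Put $\Des(u)=\{i\in\Z/n\mid u_i>u_{i+1}\}$, and let $u^\circ\in\U$ be the weakly increasing word. Then $\tau^ku^\circ$ is the only word in $\U$ whose descent set is contained in $\{k\}$.

Let $j=i\pm1$. We write $u\move{i,j}u'$, and call this a \emph{Knuth move}, if $u'=s_pu$ for some $p$ and
\[
\Des(u)\cap\{i,j\}=\{i\},\qquad \Des(u')\cap\{i,j\}=\{j\}.
\]
This is equivalent to $u'\move{j,i}u$. To make it explicit, take $j=i+1$. If $p\notin\{i,j\}$, then $u'_{i+1}=u_{i+1}$, so $u'_i<u_i$ and $u'_{i+2}<u_{i+2}$, which no transposition can achieve. Hence $p\in\{i,j\}$, and the move is one of the usual Knuth relations in positions $i,i+1,i+2$:
\[
cab\to acb\quad(a\le b<c),\qquad\qquad bac\to bca\quad(a<b\le c).
\]
Reading these relations in both directions, we obtain for $j=i\pm1$:
\begin{equation}\label{eq:unique}
\text{if }\Des(u)\cap\{i,j\}=\{i\},\text{ then }u\move{i,j}s_pu\text{ for exactly one }p,\text{ and }p\in\{i,j\}.
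\end{equation}

\subsection{Kazhdan--Lusztig cells}\label{sec:cells}
Call a union of residue classes modulo $n$ \emph{increasing} for $w\in\extW$ if the restriction of $w$ to it is increasing. Let $\twc_\lambda$ be the set of $w$ such that, for every $k$, the largest number of classes in a union of $k$ increasing sets is $\lambda_1+\cdots+\lambda_k$. By Shi \cite{shi86} and Lusztig \cite{lus}, this is a two-sided cell. It is the one attached to the nilpotent orbit of Jordan type $\lambda$.

\begin{thm}\label{thm:shi}
There is a surjection $Q\colon\twc_\lambda\to\U$, whose fibers are the left cells in $\twc_\lambda$, such that for all $w\in\twc_\lambda$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Des(Q(w))=\Des(w)$;
\item if neither of $\Des(w)$ and $\Des(ws_k)$ contains the other, then $ws_k\in\twc_\lambda$ and $Q(ws_k)=s_pQ(w)$ for some $p$.
\end{enumerate}
\end{thm}

The map $Q$ is Shi's generalized Robinson--Schensted correspondence \cite{shi86,shi91}, in the form given in \cite{cpy}. For (a) and (b), see \cite[Proposition 3.6 and Theorem 3.11]{clp}.

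\subsection{Green polynomials}\label{sec:green}
Let $\fgr^\lambda_\rho(q)$ be the Green polynomial \cite{gre}, \cite[III.7]{mac}. The group $W$ acts on $\Q[x]=\Q[x_1,\ldots,x_n]$ by permuting the variables. Fix a standard tableau of shape $\lambda$, and let $C\subset W$ be its column group. Put $\Delta=\prod(x_i-x_j)$, where the product is over the pairs $i<j$ lying in a common column. Let $V=\bigoplus_dV_d$ be the span of the partial derivatives, of all orders $\geq0$, of the polynomials $y\Delta$ for $y\in W$.

\begin{thm}[\cite{bg,gp}]\label{thm:green}
We have $\dim V=n!/(\lambda_1!\cdots\lambda_r!)=|\U|$. If $y\in W$ has cycle type $\rho$, then $\sum_d\tr(y,V_d)\,q^d=\fgr^\lambda_\rho(q)$.
\end{thm}

Indeed, Bergeron and Garsia \cite{bg} identify $V$ with the space of harmonics of the graded ring whose character is computed by Garsia and Procesi \cite{gp}.

\section{The affine Sch\"utzenberger involution}\label{sec:inv}

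The automorphism $\omega$ of $\extW$ is given by $\omega(w)(k)=n+1-w(n+1-k)$. It preserves length, and
\begin{equation}\label{eq:omega}
\omega(s_i)=s_{-i},\qquad \omega(\tau)=\tau^{-1},\qquad \omega(t_i)=t_{n+1-i}^{-1},\qquad \Des(\omega(w))=-\Des(w).
\end{equation}
As a diagram automorphism, it permutes the left cells. It also stabilizes $\twc_\lambda$, because $k\mapsto n+1-k$ matches the increasing sets for $w$ with those for $\omega(w)$.

\begin{defn}
The \emph{affine Sch\"utzenberger involution} on $\U$ is defined by $\omega(Q(w))=Q(\omega(w))$. We write $\U^\omega$ for its set of fixed points.
\end{defn}

We need only the following two properties. They were observed in \cite[Section 3.1]{cfkly}, and we include the proof.

\begin{lem}\label{lem:omega}
We have $\omega(\tau^ku^\circ)=\tau^{-k}u^\circ$ for all $k$. If $u\move{i,j}u'$, then $\omega(u)\move{-i,-j}\omega(u')$.
\end{lem}

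\begin{proof}
By \eqref{eq:omega} and Theorem \ref{thm:shi}(a), the descent set of $\omega(\tau^ku^\circ)$ is contained in $\{-k\}$. This gives the first claim.

For the second, write $u=Q(w)$, and let $z$ be the shortest element of the coset $w\br{s_i,s_j}$. Since $\Des(w)\cap\{i,j\}=\{i\}$, we have $w=zs_i$ or $w=zs_js_i$. Put $w'=ws_j$ in the first case and $w'=ws_i$ in the second, so that $\Des(w')\cap\{i,j\}=\{j\}$. Theorem \ref{thm:shi}, applied to the pairs $w,w'$ and $\omega(w),\omega(w')$, gives
\[
u\move{i,j}Q(w')\qquad\text{and}\qquad \omega(u)\move{-i,-j}\omega(Q(w')).
\]
Finally, $Q(w')=u'$ by \eqref{eq:unique}.
\end{proof}

\section{Main theorem and a remark}\label{sec:main}

Let $\rho_2(n)$ be the cycle type of $w_0$, namely $(2,\ldots,2)$ or $(2,\ldots,2,1)$.

\begin{thm}[Kim]\label{thm:main}
For every $n\geq1$ and every $\lambda\vdash n$, the involution $\omega$ fixes exactly $\fgr^\lambda_{\rho_2(n)}(-1)$ of the left cells in $\twc_\lambda$.
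\end{thm}

\begin{rmk}
For $n\leq2$ the automorphism $\omega$ fixes every simple reflection, hence every left cell. The two-sided cells of $\lambda=(1),(2),(1,1)$ contain $1,1,2$ left cells, and the corresponding Green polynomials are $1,1,1-q$. So the theorem holds in these cases, and it remains to compute $|\U^\omega|$ for $n\geq3$.
\end{rmk}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{A module over the affine Hecke algebra}
Let $\cH$ be the Hecke algebra of $\extW$ over $\Q(v)$. It has a basis $\{T_w\}_{w\in\extW}$, with $T_wT_{w'}=T_{ww'}$ when $l(ww')=l(w)+l(w')$, and with $(T_i-v)(T_i+v^{-1})=0$ for $T_i=T_{s_i}$. The automorphism $\omega(T_w)=T_{\omega(w)}$ commutes with the anti-automorphism $T_w^*=T_{w^{-1}}$.

Let $M$ be the $\Q(v)$-vector space with basis $\U$, and put
\begin{equation}\label{eq:action}
T_\tau u=\tau u,\qquad
T_iu=\begin{cases}
s_iu&\text{if }u_i<u_{i+1},\\
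vu&\text{if }u_i=u_{i+1},\\
s_iu+(v-v^{-1})u&\text{if }u_i>u_{i+1}.
\end{cases}
\end{equation}
For $i\neq0$ this is the standard action of the finite Hecke algebra on words \cite{jim}. The relation $T_\tau T_iT_\tau^{-1}=T_{i+1}$ clearly holds. Each remaining defining relation of $\cH$ involves at most two of the $T_i$, so it can be rotated to avoid $T_0$. Thus $M$ is an $\cH$-module.

Let $\br{\ ,\ }$ be the bilinear form on $M$ for which $\U$ is orthonormal. A sum of nonzero squares in $\Q(v)$ is nonzero, so $\br{\eta,\eta}=0$ only for $\eta=0$. By \eqref{eq:action}, each $T_i$ is symmetric and $T_\tau$ is orthogonal. Hence the adjoint of $h\in\cH$ is $h^*$. Finally, put
\[
\xi=\sum_{u\in\U}v^{\inv(u)}u,\qquad \inv(u)=|\{(a,b)\mid 1\le a<b\le n,\ u_a>u_b\}|.
\]
If $u_i<u_{i+1}$, then $T_i$ multiplies $u+v\,s_iu$ by $v$. It follows that $T_i\xi=v\xi$ for all $i\ne0$.

\subsection{Involution $\Omega$}
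The proof of the next lemma is Gelfand's trick.

\begin{lem}\label{lem:lift}
The formula $\Omega(h\xi)=\omega(h)\xi$ defines a linear involution $\Omega$ of $\cH\xi$.
\end{lem}

\begin{proof}
The function $\phi(w)=v^{-l(w)}\br{T_w\xi,\xi}$ satisfies $\phi(w^{-1})=\phi(w)$, and $\phi(ws_i)=\phi(w)$ for $i\neq0$. So it is constant on each double coset $WwW$. Every double coset contains a translation $t$, and $\omega(t)=w_0t^{-1}w_0$ by \eqref{eq:omega}. As $\omega(W)=W$, we get $\phi\circ\omega=\phi$. By linearity, $\br{\omega(h)\xi,\xi}=\br{h\xi,\xi}$ for all $h\in\cH$. Replacing $h$ by $h^*h$ gives
\[
\br{\omega(h)\xi,\omega(h)\xi}=\br{h\xi,h\xi}.
\]
Thus $h\xi=0$ implies $\omega(h)\xi=0$, and $\Omega$ is well defined. It is an involution because $\omega$ is.
\end{proof}

The trace of an involution is an integer. We may therefore compute $\tr\Omega$ by writing its matrix in any basis and setting $v$ equal to any number at which the entries are defined. For $v=0$ the result is as follows; it is proved in Section \ref{sec:comb}.

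\begin{prop}\label{prop:zero}
We have $\cH\xi=M$ and $\tr\Omega=|\U^\omega|$.
\end{prop}

\subsection{Specialization at $v=1$}

\begin{prop}\label{prop:one}
There is a homogeneous $W$-stable ideal $I\subset\Q[x]$ such that $R=\Q[x]/I$ is isomorphic to $\Q\U$ as a $W$-module and
\[
\tr\Omega=\sum_d(-1)^d\tr(w_0,R_d).
\]
\end{prop}

\begin{proof}
Let $A=\Q[v,v^{-1}]$, and let $L\subset A\U$ be the $A$-span of the vectors $T_w\xi$ for $w\in\extW$. It is stable under $\Omega$ and under all $T_w$. Since $A$ is a principal ideal domain and $\cH\xi=M$, the module $L$ has an $A$-basis which is also a basis of $M$. The quotient $\bar L=L/(v-1)L$ is a representation of $\extW$, generated by the $W$-fixed vector $\bar\xi$. The involution induced on it satisfies $\bar\Omega(w\bar\xi)=\omega(w)\bar\xi$ and $\tr\bar\Omega=\tr\Omega$.

Compute the characteristic polynomial of $T_w$ in a basis of $L$ and in the basis $\U$, and set $v=1$. This shows that each $w\in\extW$ has the same characteristic polynomial on $\bar L$ as on $\Q\U$. Hence $\bar L\simeq\Q\U$ as $W$-modules, and the commuting operators $t_i-1$ are nilpotent on $\bar L$.

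Let $x_i$ act on $\bar L$ as $t_i-1$. Then $t_i^{-1}$ acts as the finite sum $1-x_i+x_i^2-\cdots$, so $\bar L=\Q[x]\bar\xi$. Put $\fm=(x_1,\ldots,x_n)$ and
\[
R=\bigoplus_{d\geq0}\fm^d\bar L/\fm^{d+1}\bar L .
\]
This is the quotient of $\Q[x]$ by a homogeneous $W$-stable ideal. As $\fm^d\bar L=0$ for large $d$, we have $R\simeq\bar L\simeq\Q\U$ as $W$-modules. Finally, $\bar\Omega\bar\xi=\bar\xi$, and by \eqref{eq:omega}
\[
\bar\Omega\,x_i\,\bar\Omega^{-1}=t_{n+1-i}^{-1}-1=-x_{n+1-i}+x_{n+1-i}^2-\cdots .
\]
So $\bar\Omega$ preserves each $\fm^d\bar L$ and acts on $R_d$ as $(-1)^dw_0$.
\end{proof}

The grading of such a quotient is forced. This is a known consequence of \cite{bg} (see the introduction of \cite{dk}), and we deduce it from Theorem \ref{thm:green}.

\begin{lem}\label{lem:rigid}
Let $I\subset\Q[x]$ be a homogeneous $W$-stable ideal with $\Q[x]/I\simeq\Q\U$ as $W$-modules. Then $\Q[x]/I\simeq V$ as graded $W$-modules.
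\end{lem}

\begin{proof}
The form $(f,g)=(f(\partial)g)(0)$ on $\Q[x]$ is positive definite and $W$-invariant, distinct degrees are orthogonal, and $\partial/\partial x_i$ is adjoint to $x_i$. So $I^\perp$ is closed under differentiation, and $I^\perp\simeq\Q[x]/I$ as graded $W$-modules.

The tabloid of the tableau fixed in Section \ref{sec:green} has trivial stabilizer in $C$, so the sign character of $C$ occurs in $\Q\U$. Hence $I^\perp$ contains a nonzero homogeneous $C$-alternating polynomial $f$. Every $C$-alternating polynomial is divisible by $\Delta$, so $f=g\Delta$ with $g$ homogeneous and $C$-invariant. Then $g(\partial)f\in I^\perp$ is $C$-alternating of degree $\deg\Delta$, and so is a scalar multiple of $\Delta$. It is nonzero, because $(\Delta,g(\partial)f)=(f,f)>0$. Thus $\Delta\in I^\perp$, and $V\subset I^\perp$. Both spaces have dimension $|\U|$, so they are equal.
\end{proof}

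\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:zero} and \ref{prop:one}, Lemma \ref{lem:rigid} and Theorem \ref{thm:green},
\[
|\U^\omega|=\tr\Omega=\sum_d(-1)^d\tr(w_0,V_d)=\fgr^\lambda_{\rho_2(n)}(-1).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:zero}: Knuth moves}\label{sec:comb}

\subsection{Two lemmas}
The first lemma is \cite[Lemma 7.4]{clp}. We prove it by the cyclage argument of Lascoux and Sch\"utzenberger \cite{ls}.

\begin{lem}\label{lem:conn}
Every $u\in\U$ is connected by Knuth moves to $\tau^ku^\circ$ for some $k$.
\end{lem}

\begin{proof}
Rotation carries Knuth moves to Knuth moves, so it suffices to reach $u^\circ$ by moves and rotations. Suppose that the letters $\le a$ occur in $u_1\cdots u_n$ in weakly increasing order, as they do for $a=1$. Then row insertion never bumps them, and they all lie in the first row $z$ of the insertion tableau of $u$. By Knuth's theorem \cite{knu}, $u$ is connected by moves to the row reading word $yz$ of this tableau. All letters of $y$ exceed $a$, so in the rotated word $zy$ the letters $\le a+1$ occur in weakly increasing order. After $r-1$ such steps we arrive at $u^\circ$.
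\end{proof}

The second lemma realizes Knuth moves inside $\cH$. For $\eta\in M$ and $u\in\U$, we write $\eta\equiv u$ if $\eta\in u+v\Z[v]\U$. For $j=i\pm1$, put
\[
K_{i,j}=v(T_iT_j-T_jT_i),\qquad\text{so that}\qquad \omega(K_{i,j})=K_{-i,-j}.
\]

\begin{lem}\label{lem:comm}
If $\eta\equiv u$ and $u\move{i,j}u'$, then $K_{i,j}\eta\equiv u'$.
\end{lem}

\begin{proof}
By \eqref{eq:action} we have $T_i=-v^{-1}D_i+S_i+vE_i$ on $M$. Here $D_i$ and $E_i$ are the coordinate projections onto the words with $u_i>u_{i+1}$ and with $u_i\geq u_{i+1}$, respectively. The operator $S_i$ acts as $s_i$ on the words with $u_i\ne u_{i+1}$ and kills the others. Since $D_i$ and $D_j$ commute, the matrix of $K_{i,j}$ has entries in $\Z[v]$, and its value at $v=0$ is
\[
S_jD_i-D_iS_j+D_jS_i-S_iD_j .
\]
As $D_iu=u$ and $D_ju=0$, this operator sends $u$ to $(1-D_i)S_ju+D_jS_iu$. The first term is $s_ju$ if $u\move{i,j}s_ju$, and is zero otherwise. The second is $s_iu$ if $u\move{i,j}s_iu$, and is zero otherwise. By \eqref{eq:unique}, their sum is $u'$.
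\end{proof}

\subsection{Proof of Proposition \ref{prop:zero}}
We claim that for each $u\in\U$ there is $h_u\in\cH$ with
\[
h_u\xi\equiv u\qquad\text{and}\qquad\omega(h_u)\xi\equiv\omega(u).
\]
Since $\xi\equiv u^\circ$, Lemma \ref{lem:omega} shows that $T_\tau^k$ works for $\tau^ku^\circ$. If $h_u$ works for $u$ and $u\move{i,j}u'$, then $K_{i,j}h_u$ works for $u'$ by Lemmas \ref{lem:omega} and \ref{lem:comm}. The claim now follows from Lemma \ref{lem:conn}.

Let $B$ and $B'$ be the $\U\times\U$ matrices whose columns are the vectors $h_u\xi$ and $\omega(h_u)\xi$. Their entries lie in $\Z[v]$. At $v=0$, the matrix $B$ is the identity and $B'$ is the permutation matrix of $\omega$. Hence $B$ is invertible over $\Q(v)$, which proves that $\cH\xi=M$. Moreover, the matrix $B'B^{-1}$ of $\Omega$ is defined at $v=0$, where it equals the permutation matrix of $\omega$. Therefore $\tr\Omega=|\U^\omega|$. \qed

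\begin{rmk}
The same proof applies to the involution $T_\tau^k\Omega$. At $v=0$ it is the permutation $u\mapsto\tau^k\omega(u)$. Translations act trivially on $R$, so on $R_d$ it induces $(-1)^dy$, where $y\in W$ is the map $i\mapsto k+1-i$ modulo $n$. Hence $u\mapsto\tau^k\omega(u)$ has $\fgr^\lambda_\rho(-1)$ fixed points, where $\rho$ is the cycle type of $y$. For $n$ even and $k$ odd this map is the alternate evacuation, whose fixed points are the subject of \cite[Conjecture 5.2]{cfkly} and were counted in \cite[Theorem 5.1]{zha}.
\end{rmk}

\begin{thebibliography}{CFKLY22}

\bibitem[BG92]{bg} N.~Bergeron and A.~M. Garsia, \emph{On certain spaces of harmonic polynomials}, Contemp. Math. \textbf{138} (1992), 51--86.

\bibitem[CFKLY22]{cfkly} M.~Chmutov, G.~Frieden, D.~Kim, J.~B. Lewis, and E.~Yudovina, \emph{An affine generalization of evacuation}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:1806.07429.

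\bibitem[CLP23]{clp} M.~Chmutov, J.~B. Lewis, and P.~Pylyavskyy, \emph{Monodromy in Kazhdan--Lusztig cells in affine type A}, Math. Ann. \textbf{386} (2023); arXiv:1706.00471.

\bibitem[CPY18]{cpy} M.~Chmutov, P.~Pylyavskyy, and E.~Yudovina, \emph{Matrix-ball construction of affine Robinson--Schensted correspondence}, Selecta Math. (N.S.) \textbf{24} (2018), 667--750.

\bibitem[DK24]{dk} S.~Debus and A.~Kretschmer, \emph{Symmetric ideals and invariant Hilbert schemes}, arXiv:2404.15240.

\bibitem[GP92]{gp} A.~M. Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[Gre55]{gre} J.~A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem[Jim86]{jim} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

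\bibitem[Kim18]{kim} D.~Kim, \emph{On the affine Sch\"utzenberger involution}, arXiv:1804.05636.

\bibitem[Knu70]{knu} D.~E. Knuth, \emph{Permutations, matrices, and generalized Young tableaux}, Pacific J. Math. \textbf{34} (1970), 709--727.

\bibitem[LS81]{ls} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Le mono\"{\i}de plaxique}, Noncommutative structures in algebra and geometric combinatorics (Naples, 1978), CNR, Rome, 1981, 129--156.

\bibitem[Lus85]{lus} G.~Lusztig, \emph{The two-sided cells of the affine Weyl group of type $\tilde A_n$}, Infinite-dimensional groups with applications, MSRI Publ. 4, Springer, 1985, 275--283.

\bibitem[Mac95]{mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Shi86]{shi86} J.-Y. Shi, \emph{The Kazhdan--Lusztig cells in certain affine Weyl groups}, Lecture Notes in Math. 1179, Springer, 1986.

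\bibitem[Shi91]{shi91} J.-Y. Shi, \emph{The generalized Robinson--Schensted algorithm on the affine Weyl group of type $\tilde A_{n-1}$}, J. Algebra \textbf{139} (1991), 364--394.

\bibitem[Ste96]{ste} J.~R. Stembridge, \emph{Canonical bases and self-evacuating tableaux}, Duke Math. J. \textbf{82} (1996), 585--606.

\bibitem[Zha26]{zha} Y.~Zhang, \emph{Affine Robinson--Schensted weights and fixed points of alternate evacuation}, arXiv:2608.15627 (the version with this title).

\end{thebibliography}

\end{document}
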